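\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Hookean elastodynamics in the critical Besov spaces]{An Elementary Proof of Global Well-posedness for Incompressible Hookean Elastodynamics in the Critical Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of the theorem of Zhang and Zhou that incompressible Hookean elastodynamics is globally well-posed for small data in $\dot B^{\frac n2+1}_{2,1}(\R^n)\times\dot B^{\frac n2}_{2,1}(\R^n)$, $n\ge2$. All the nonlinear terms are generated by one null form, which we estimate by the energy identity, Plancherel's theorem and finite speed of propagation. Uniqueness is proved without any auxiliary space-time norm in the hypothesis.
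\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of small data global well-posedness for incompressible Hookean elastodynamics at the critical regularity.

We first recall the equations. Let $x\in\R^n$, $n\ge2$, be the Lagrangian coordinate and let $x+Y(t,x)$ be the flow map. Write $\Box=\partial_t^2-\Delta$ and $(\nabla Y)_{ij}=\partial_jY_i$. With $p$ denoting the pressure, the displacement $Y$ obeys
\begin{equation}\label{ela}
(\Id+\nabla Y)^T\Box Y=-\nabla p,\qquad \det(\Id+\nabla Y)=1 .
\end{equation}
The data $(Y,\partial_tY)|_{t=0}=(f,g)$ are always assumed to satisfy the constraint and its time derivative:
\begin{equation}\label{comp}
\det(\Id+\nabla f)=1,\qquad \operatorname{tr}\big((\Id+\nabla f)^{-1}\nabla g\big)=0 .
\end{equation}

Let $\PP=1-\nabla\Delta^{-1}\operatorname{div}$ be the Leray projector. Repeated indices are summed. For scalar functions $u,v$ put $Q_{jk}(u,v)=\partial_ju\,\partial_kv-\partial_ku\,\partial_jv$ and
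\begin{equation}\label{gamma}
\Gamma(u,v)=\PP(u\nabla v)=-\Gamma(v,u),\qquad \Gamma_k(u,v)=\Delta^{-1}\partial_jQ_{jk}(u,v).
\end{equation}
Let $E_k$ be the sum of the principal $k\times k$ minors of a matrix, and set $\mathcal E(Y)=\nabla\Delta^{-1}\sum_{k=2}^nE_k(\nabla Y)$. Eliminating the pressure from \eqref{ela} and expanding the determinant, one arrives at the hyperbolic-elliptic system of Zhang-Zhou \cite{ZZ}:
\begin{equation}\label{sys}
\begin{cases}
\PP\Box Y=\Gamma(Y_l,\Box Y_l),\\
(1-\PP)Y=-\mathcal E(Y),\\
(Y,\partial_tY)|_{t=0}=(f,g).
\end{cases}
\end{equation}
In \cite{ZZ} it is written for $\nabla Y$. We identify functions that differ by a constant, and write $\partial=(\partial_t,\nabla)$. By a \emph{solution} we mean a function with $\partial Y\in L^\infty_t\dot B^{n/2}_{2,1}$ that satisfies \eqref{sys} in distributions, the first equation being read in its divergence form
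\begin{equation}\label{weak}
\partial_t\PP\big((\Id+\nabla Y)^T\partial_tY\big)=\partial_j\PP\big((\Id+\nabla Y)^T\partial_jY\big).
\end{equation}
The norm of $\partial Y$ in $L^\infty_t\dot B^{n/2}_{2,1}$ is invariant under the scaling $Y\mapsto\lambda^{-1}Y(\lambda t,\lambda x)$. It is equivalent to the norm in \eqref{bound} below.

For smooth, small and localized data, global existence is due to Ebin \cite{Eb} and Sideris-Thomases \cite{ST} in three dimensions. In two dimensions it is due to Lei \cite{Lei}, after the almost global result of Lei-Sideris-Zhou \cite{LSZ}, and Wang \cite{Wa} gave another proof. Rough local solutions were studied by Andersson-Kapitanski \cite{AK} and by H. Zhang \cite{Zh}, who treated small data at all subcritical regularities for $n=2,3$. The critical result, which we reprove, is the main theorem of \cite{ZZ}.

\begin{theorem}\label{main}
Let $n\ge2$. There are $\varepsilon_0,C>0$ with the following property. If $(f,g)$ satisfies \eqref{comp} and
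$$\|(f,g)\|_{\dot B^{\frac n2+1}_{2,1}\times\dot B^{\frac n2}_{2,1}}\le\varepsilon\le\varepsilon_0,$$
then \eqref{sys} has a global solution with $\partial Y\in C(\R;\dot B^{n/2}_{2,1})$ and
\begin{equation}\label{bound}
\|(\nabla Y,\partial_t\nabla Y)\|_{L^\infty_t(\dot B^{\frac n2}_{2,1}\times\dot B^{\frac n2-1}_{2,1})}\le C\varepsilon .
\end{equation}
It is the only solution for which the left side of \eqref{bound} is at most $C\varepsilon_0$. In this norm it is a Lipschitz function of the data.
\end{theorem}

The proof in \cite{ZZ} regards \eqref{sys} as an equation of wave maps type and quotes the solution of the division problem, that is, a critical space in which both $uv$ and $\Box^{-1}(u\Box v)$ can be estimated. The difficulty lies in that result. Tataru \cite{Ta} proved it with null frame spaces. Candy-Herr \cite{CH}, whose version is used in \cite{ZZ}, proved it with the $U^p$ and $V^p$ spaces and a bilinear restriction theorem adapted to them.

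Our observation is that \eqref{sys} requires much less. The minors in $\mathcal E(Y)$ are derivatives of iterates of $\Gamma$, so it suffices to find a space $S$ with
\begin{equation}\label{goal}
\Gamma(S,S)\subset S\qquad\text{and}\qquad\Box^{-1}\Gamma(S,\Box S)\subset S.
\end{equation}
The form $\iint Q_{jk}(u,v)w$ is antisymmetric in all three functions, so the null structure can be placed on whichever pair we choose. This lets us treat it pointwise in physical space. We need no $U^p$ or $V^p$ spaces, no restriction or Strichartz estimates, and no decomposition in angle or modulation. We do not obtain the general product estimates of \cite{Ta,CH}.

Several ingredients are borrowed. The pairing of plane waves with the energy flux across null hyperplanes comes from Tataru \cite{Ta}, and the atoms in Proposition \ref{transfer} are a variant of his null frame atoms; see also Tao \cite{Tao}. The $L^2$ theory of null forms and the use of \eqref{gamma} go back to Klainerman-Machedon \cite{KM1,KM2}. Other physical space proofs of null form estimates are in \cite{KRT,WZ}. Lemma \ref{flux} uses a weight of the type introduced by Alinhac \cite{Al}, and Lemma \ref{free} uses the translation representation of Lax-Phillips \cite{LP}. Localization to short time intervals is familiar from Ionescu-Kenig-Tataru \cite{IKT}. Bejenaru \cite{Be} recently used square summation over blocks dual to a modulation parameter for Schr\"odinger equations.

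The argument of \cite{ZZ} gives uniqueness in a ball of the iteration space. To obtain it in the class stated in Theorem \ref{main}, we show that every small solution belongs to $S$. This general strategy appears, for example, in Molinet-Vento \cite{MV}. For wave maps with $n\ge4$, unconditional uniqueness was proved by Masmoudi-Planchon \cite{MP}.

Section 2 fixes the notation. In Section 3 we define $S$ and prove \eqref{goal}. Theorem \ref{main} is deduced in Section 4.

\section{Notations}

Implicit constants in $\lesssim$ and $\sim$ depend only on $n$. Unless stated otherwise, functions are real and defined on $I\times\R^n$, where $I$ is a compact interval. We write $\|\cdot\|_{p,2}$ for the norm of $L^p(I;L^2)$, $\langle s\rangle=(1+|s|^2)^{1/2}$, $\dot B^s=\dot B^s_{2,1}$, and
$$Q_0(u,v)=\partial^\alpha u\,\partial_\alpha v=\partial_tu\,\partial_tv-\nabla u\cdot\nabla v.$$
Given $t_0\in I$, we denote by $V(f,g)$ the free wave with data $(f,g)$ at $t_0$, and by $\Box^{-1}F$ the solution of $\Box u=F$ with zero data at $t_0$.

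For $\lambda\in2^{\mathbb Z}$, a function \emph{has frequency $\lambda$} if its spatial Fourier transform is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. Let $u_\lambda=P_\lambda u$ be the corresponding Littlewood-Paley pieces and $\tilde P_\lambda=P_{\lambda/2}+P_\lambda+P_{2\lambda}$. Our norms are invariant under spatial translations. Hence a smooth homogeneous multiplier of degree $k$, composed with $P_\lambda$ or $\tilde P_\lambda$, has norm $O(\lambda^k)$ in each of them.

For an interaction $P_{\lambda_0}(ab)$, where $a,b$ have frequencies $\lambda_1,\lambda_2$, we always put
$$\mu=\min(\lambda_0,\lambda_1,\lambda_2),\qquad\theta=\max(\lambda_1,\lambda_2)/\lambda_0 .$$
Suppose the interaction is nonzero. If $\lambda_1$ and $\lambda_2$ differ by a factor of at least $16$, then $\frac14\le\theta\le4$. Otherwise $\mu\sim\lambda_0$ and $\theta\gtrsim1$. In both cases
\begin{equation}\label{freq}
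\min(\lambda_1,\lambda_2)\sim\theta\mu,\qquad\lambda_0\mu\sim\theta^{-2}\lambda_1\lambda_2 .
\end{equation}
Bernstein's inequality gives
\begin{equation}\label{bern}
\|P_{\lambda_0}(ab)\|_{L^2}\lesssim\mu^{\frac n2}\|a\|_{L^2}\|b\|_{L^2},
\end{equation}
and summation yields the usual product law
\begin{equation}\label{prod}
\|ab\|_{\dot B^s}\lesssim\|a\|_{\dot B^{n/2}}\|b\|_{\dot B^s},\qquad0\le s\le\tfrac n2 .
\end{equation}
When $u$ and $v$ are known only up to constants, $\Gamma(u,v)$ is defined by
\begin{equation}\label{dgamma}
\partial_\alpha\Gamma(u,v)=\PP(\partial_\alpha u\,\nabla v-\partial_\alpha v\,\nabla u).
\end{equation}

Finally, for $\omega\in\mathbb S^{n-1}$, $s\in\R$ and $r>0$, we define the null slab
$$\Sigma(\omega,s,r)=\{(t,x)\in I\times\R^n:\ |t-\omega\cdot x-s|\le r\}.$$
The derivatives tangent to it are $D_\omega=\nabla+\omega\partial_t$. They include $\omega\wedge\nabla=\omega\wedge D_\omega$, whose components are $\omega_j\partial_k-\omega_k\partial_j$.

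\section{Function spaces}

\subsection{The iteration space and its properties}
For $\lambda\in2^{\mathbb Z}$ and $d\ge0$ we define a norm for test functions and the dual norm for source terms:
\begin{align*}
\|w\|_{W^d_\lambda}&=\|w\|_{\infty,2}+d^{\frac12}\|w\|_{2,2}+\lambda^{-\frac12}\sup_{\omega,s}\|\omega\wedge\nabla w\|_{L^2(\Sigma(\omega,s,1/\lambda))},\\
\|F\|_{N^d_\lambda}&=\sup\Big\{\iint Fw\dd x\dd t:\ w\in L^2(I;H^1),\ \|w\|_{W^d_\lambda}\le1\Big\}.
\end{align*}
The second norm decreases in $d$, and it is bounded by $\|F\|_{1,2}$ and by $d^{-1/2}\|F\|_{2,2}$. Changing $d$ or $\lambda$ by a bounded factor gives equivalent norms.

Let $S_\lambda$ consist of the functions $u\in H^2(I;L^2)$ of frequency $\lambda$. For $0\le d\le\lambda$ put
$$\|u\|_{\lambda,d}=\|\partial u\|_{\infty,2}+d^{\frac12}\|\partial u\|_{2,2}+\|\Box u\|_{N^d_\lambda}+\lambda^{-\frac12}\|\Box u\|_{2,2}.$$
Increasing $d$ allows a larger source but requires a smaller space-time norm of $\partial u$; thus $d$ is a substitute for the modulation. We set
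$$\|u\|_{S_\lambda}=\inf\sum_i\|u^i\|_{\lambda,d_i},\qquad\|u\|_S=\sum_\lambda\lambda^{\frac n2}\|u_\lambda\|_{S_\lambda},$$
where the infimum is over finite decompositions $u=\sum_iu^i$ in $S_\lambda$ and over $d_i\in[0,\lambda]$. Clearly
\begin{equation}\label{triv}
\|\partial u\|_{\infty,2}+\lambda^{-\frac12}\|\Box u\|_{2,2}\le\|u\|_{S_\lambda},
\end{equation}
and for fixed $I$ and $\lambda$ the two sides are equivalent. So the space $S$ of functions with $\partial u\in C(I;\dot B^{n/2})$ and $\|u\|_S<\infty$ is complete. For $u\in S$ we have $\Box u\in L^2(I;\dot B^{(n-1)/2})$. By \eqref{prod}, the products below are therefore well defined and can be expanded in frequency. We write $S(I)$, and so on, when the interval matters.

\begin{theorem}\label{props}
The following estimates hold uniformly in $I$ and $t_0\in I$.
\begin{enumerate}
\item {\rm(Linear estimate)} For $u\in S_\lambda$,
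$$\|u\|_{S_\lambda}\lesssim\|\partial u(t_0)\|_{L^2}+\|\Box u\|_{N^0_\lambda}+\lambda^{-\frac12}\|\Box u\|_{2,2}.$$
\item {\rm(Product estimate)} For $u\in S_{\lambda_1}$ and $v\in S_{\lambda_2}$,
$$\|P_{\lambda_0}\Gamma(u,v)\|_{S_{\lambda_0}}\lesssim\theta\mu^{\frac n2}\|u\|_{S_{\lambda_1}}\|v\|_{S_{\lambda_2}}.$$
\item {\rm(Division estimate)} For $u\in S_{\lambda_1}$ and $v\in S_{\lambda_2}$,
$$\|\Box^{-1}P_{\lambda_0}\Gamma(u,\Box v)\|_{S_{\lambda_0}}\lesssim\theta^{\frac12}\mu^{\frac n2}\|u\|_{S_{\lambda_1}}\|v\|_{S_{\lambda_2}}.$$
\end{enumerate}
\end{theorem}

Since $u-\Box^{-1}\Box u$ is a free wave, part (1) and \eqref{triv} show that $\Box^{-1}\Box$ is bounded on $S_\lambda$. Also $\lambda_0^{n/2}\theta\mu^{n/2}\sim\theta^{1-n}(\lambda_1\lambda_2)^{n/2}$ by \eqref{freq}, and this is summable in $\lambda_0$ because $n\ge2$. We obtain the following corollary.

\begin{corollary}\label{cor}
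Uniformly in $I$ and $t_0\in I$,
\begin{gather*}
\|V(f,g)\|_S\lesssim\|(\nabla f,g)\|_{\dot B^{n/2}},\qquad\|\Box^{-1}\Box u\|_S\lesssim\|u\|_S,\\
\|\Gamma(u,v)\|_S+\|\Box^{-1}\Gamma(u,\Box v)\|_S\lesssim\|u\|_S\|v\|_S .
\end{gather*}
\end{corollary}

The rest of this section is the proof of Theorem \ref{props}.

\subsection{Estimates for the linear wave equation}
We begin with the energy inequality. It allows a source that is a tangential derivative of a function supported in a slab.

\begin{lemma}\label{flux}
Let $\partial u\in C(I;L^2)$ and $\Box u=a+e\cdot\nabla b$, where $b$ is supported in $\Sigma(\omega_0,s_0,1)$ and $e$ is a unit vector orthogonal to $\omega_0$. Then
$$\|\partial u\|_{\infty,2}+\sup_{\omega,s}\|D_\omega u\|_{L^2(\Sigma(\omega,s,1))}\lesssim\|\partial u(t_0)\|_{L^2}+\|a\|_{1,2}+\|b\|_{L^2H^1}.$$
\end{lemma}

\begin{proof}
Call the left side $\mathcal M$. It is finite since $I$ is compact. Let $\chi_0$ equal $1$ on $(-\infty,-1]$, equal $0$ on $[1,\infty)$, and be linear in between. Take $\chi=\chi_0(t-\omega\cdot x-s)$ or $\chi=1$. Multiplying the equation by $\chi\partial_tu$ gives
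\begin{equation}\label{energy}
\frac12\frac{\mathrm d}{\mathrm dt}\int\chi|\partial u|^2\dd x+\frac12\int|\partial_t\chi|\,|D_\omega u|^2\dd x=\int\chi\,(a+e\cdot\nabla b)\,\partial_tu\dd x.
\end{equation}
Write $\partial_e=e\cdot\nabla$ and $\partial_{\omega_0}=\omega_0\cdot\nabla$, so that $\partial_tu=\omega_0\cdot D_{\omega_0}u-\partial_{\omega_0}u$. Integration by parts gives
$$\int\chi\,\partial_eb\,\partial_{\omega_0}u\dd x=\int\chi\,\partial_{\omega_0}b\,\partial_eu\dd x+\int b\,(\partial_{\omega_0}\chi\,\partial_eu-\partial_e\chi\,\partial_{\omega_0}u)\dd x .$$
Here $\partial_eu=e\cdot D_{\omega_0}u$. The last bracket is bounded by $|\nabla\chi\wedge\nabla u|\lesssim\mathbf 1_{\Sigma(\omega,s,1)}|D_\omega u|$. So the right side of \eqref{energy} has $L^1(I)$ norm $\lesssim(\|a\|_{1,2}+\|b\|_{L^2H^1})\mathcal M$. Integrating \eqref{energy}, first with $\chi=1$ and then with the other weights, we find
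$$\mathcal M^2\lesssim\|\partial u(t_0)\|_{L^2}^2+(\|a\|_{1,2}+\|b\|_{L^2H^1})\mathcal M .\qedhere$$
\end{proof}

Next we measure a product with its two factors evaluated at different points. Let $\nabla\partial u$ be the $n\times(1+n)$ matrix $(\partial_j\partial_\alpha u)$. For a function of $t-\omega\cdot x$ it is a multiple of $\nu_\omega=\omega\otimes(1,-\omega)$. For matrix fields $A,U$ of this size, with $A\cdot U$ their scalar product, put
\begin{align*}
J_r(A,U)^2&=\int_I\iint_{|x-y|\le r}|A(t,y)\cdot U(t,x)|^2\dd x\dd y\dd t,\\
[A]_r&=\|A\|_{\infty,2}+r^{-\frac12}\sup_{\omega,s}\|A\cdot\nu_\omega\|_{L^2(\Sigma(\omega,s,r))}.
\end{align*}
Covering a wide slab by narrow ones, we see that $[A]_{r'}\lesssim[A]_r$ for $r'\ge r$.

\begin{lemma}\label{free}
If $\Box\phi=0$ and $r>0$, then $J_r(A,\nabla\partial\phi)\lesssim r^{\frac12}[A]_r\|\nabla\partial\phi(t_0)\|_{L^2}$.
\end{lemma}

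\begin{proof}
By scaling, let $r=1$. There is a complex function $h$ with $\|h\|_{L^2}\lesssim\|\nabla\partial\phi(t_0)\|_{L^2}$ such that
$$\nabla\partial\phi(t,x)=\operatorname{Re}\int e^{i(x\cdot\xi-t|\xi|)}\,\nu_{\xi/|\xi|}\,h(\xi)\dd\xi .$$
Define $\mathcal Rh(\omega,s)=\int_0^\infty e^{-i\rho s}h(\rho\omega)\rho^{\frac{n-1}2}\dd\rho$. By Plancherel's theorem in $\rho$, the map $(2\pi)^{-1/2}\mathcal R$ is an isometry from $L^2(\R^n)$ into $L^2(\mathbb S^{n-1}\times\R)$. Let $\zeta$ be supported in the unit ball, with $\|\zeta\|_{L^2}\le1$. Then
\begin{multline*}
\int A(t,y)\cdot\nabla\partial\phi(t,y+x)\,\zeta(x)\dd x\\
=\frac1{2\pi}\operatorname{Re}\iint\big(A(t,y)\cdot\nu_\omega\big)\,\mathcal Rh(\omega,s+t-\omega\cdot y)\,\overline{\mathcal R\hat\zeta(\omega,s)}\dd s\dd\omega .
\end{multline*}
The Fourier transform of $\rho_+^{(n-1)/2}$ is $c_n(s-i0)^{-(n+1)/2}$. Hence for $|s|\ge2$,
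$$|\mathcal R\hat\zeta(\omega,s)|\lesssim\int|s+\omega\cdot x|^{-\frac{n+1}2}|\zeta(x)|\dd x\lesssim|s|^{-\frac32}.$$
Using the isometry for $|s|\le2$, we get $\|\langle s\rangle^{3/4}\mathcal R\hat\zeta\|_{L^2}\lesssim1$. Apply Cauchy-Schwarz and take the supremum over $\zeta$:
\begin{multline*}
\int_{|x-y|\le1}|A(t,y)\cdot\nabla\partial\phi(t,x)|^2\dd x\\
\lesssim\iint\frac{|A(t,y)\cdot\nu_\omega|^2}{\langle t-\omega\cdot y-s\rangle^{3/2}}\,|\mathcal Rh(\omega,s)|^2\dd s\dd\omega .
\end{multline*}
For fixed $(\omega,s)$ the integral of the fraction in $(t,y)$ is $\lesssim[A]_1^2$, by summation over unit slabs. This proves the lemma.
\end{proof}

We now pass from free waves to $S_\lambda$.

\begin{proposition}\label{transfer}
Part {\rm(1)} of Theorem \ref{props} holds. Moreover, for $u\in S_\lambda$ and $r\ge1/\lambda$,
\begin{align}
\|D_\omega u\|_{L^2(\Sigma(\omega,s,r))}&\lesssim r^{\frac12}\|u\|_{S_\lambda},\label{Sflux}\\
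J_r(A,\nabla\partial u)&\lesssim r^{\frac12}\lambda[A]_r\|u\|_{S_\lambda}.\label{SJ}
\end{align}
\end{proposition}

\begin{proof}
Scale to $\lambda=1$. Fix $r\ge1$, $\omega$, $s$ and $A$ with $[A]_r\le1$, and put
$$M(u)=\|\partial u\|_{\infty,2}+r^{-\frac12}\|D_\omega u\|_{L^2(\Sigma(\omega,s,r))}+r^{-\frac12}J_r(A,\nabla\partial u).$$
We first prove, for $u\in S_1$, that
\begin{equation}\label{Mest}
M(u)\lesssim\|\partial u(t_0)\|_{L^2}+\|\Box u\|_{N^0_1},
\end{equation}
which contains part (1). Lemmas \ref{flux} and \ref{free} give \eqref{Mest} for free waves. After subtracting a free wave, it suffices to show $M(\Box^{-1}F)\lesssim1$, where $F$ has frequency $1$, $\|F\|_{N^0_1}\le1$, and $t_0$ is the left endpoint of $I$.

\smallskip
\emph{Step 1: reduction to atoms.} Call an element of $L^2(I\times\R^n)$ an \emph{atom} if it has one of the forms
\begin{itemize}
\item[(i)] $a$, with $\|a\|_{L^1H^1}\le1$;
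\item[(ii)] $e\cdot\nabla b$, with $e,b$ as in Lemma \ref{flux} for some $(\omega_0,s_0)$, and $\|b\|_{L^2H^2}\le1$.
\end{itemize}
Suppose that $w\in L^2(I\times\R^n)$ has pairing at most $1$ with every atom. We claim that $\|\tilde P_1w\|_{W^0_1}\lesssim1$. The atoms (i) give $\|\tilde P_1w\|_{\infty,2}\lesssim1$. For the slab term we must pair $w$ with $e\cdot\nabla\tilde P_1b$, where $b$ is supported in $\Sigma(\omega_0,s_0,1)$, $e\perp\omega_0$ and $\|b\|_{2,2}\le1$. Take a smooth partition of unity $\eta_j=\eta(t-\omega_0\cdot x-s_0-j)$, $j\in\mathbb Z$, with $\eta$ supported in $[-1,1]$. Then
$$e\cdot\nabla\tilde P_1b=\sum_je\cdot\nabla(\eta_j\tilde P_1b),\qquad\|\eta_j\tilde P_1b\|_{L^2H^2}\lesssim\langle j\rangle^{-2},$$
by the rapid decay of the kernel of $\tilde P_1$. This proves the claim.

It follows that $\iint Fw=\iint F\tilde P_1w\lesssim1$ for all such $w$. By the Hahn-Banach theorem, $F$ is a bounded multiple of an element of the closed convex hull of the atoms in $L^2(I\times\R^n)$. The seminorm $F\mapsto M(\Box^{-1}F)$ is lower semicontinuous on this space: $F\mapsto\partial\Box^{-1}F$ is continuous into $C(I;L^2)$, and $J_r$ is a supremum of pairings with smooth functions. So we may assume that $F$ is an atom.

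\smallskip
\emph{Step 2: the estimate for atoms.} Let $u=\Box^{-1}F$. Lemma \ref{flux} controls the first two terms of $M(u)$. For an atom (i), the third term is controlled by Duhamel's formula, Minkowski's inequality and Lemma \ref{free}.

Let $F$ be an atom (ii), and write $\Sigma_0=\Sigma(\omega_0,s_0,1)$. Lemma \ref{flux}, applied to $\nabla u$, gives
\begin{equation}\label{gradu}
\|\nabla\partial u\|_{\infty,2}+\|\nabla D_{\omega_0}u\|_{L^2(\Sigma_0)}\lesssim1 .
\end{equation}
Let $\phi$ be the free wave with the same data as $u$ at the right endpoint of $I$. By finite speed of propagation, $u=0$ in the past of $\Sigma_0$ and $u=\phi$ in its future. Thus Lemma \ref{free} bounds the contribution to $J_r$ of the points $(t,x)\notin\Sigma_0$.

Inside $\Sigma_0$, substituting $\nabla=D_{\omega_0}-\omega_0\partial_t$ and $\partial_t=\omega_0\cdot D_{\omega_0}-\omega_0\cdot\nabla$ gives
$$\nabla\partial u=c\,\nu_{\omega_0}+O(|\nabla D_{\omega_0}u|),\qquad c=\omega_0\cdot\nabla\partial_tu .$$
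If $(t,x)\in\Sigma_0$ and $|x-y|\le r$, then $(t,y)\in\Sigma(\omega_0,s_0,2r)$. Therefore
\begin{align*}
J_r(A,\mathbf 1_{\Sigma_0}\nabla\partial u)\lesssim{}&\|c\|_{\infty,2}\|A\cdot\nu_{\omega_0}\|_{L^2(\Sigma(\omega_0,s_0,2r))}\\
&+\|A\|_{\infty,2}\|\nabla D_{\omega_0}u\|_{L^2(\Sigma_0)},
\end{align*}
which is $O(r^{1/2})$ by \eqref{gradu}. This proves \eqref{Mest}.

\smallskip
\emph{Step 3: the case $d>0$.} To prove \eqref{Sflux} and \eqref{SJ} we must bound their left sides in terms of $\|u\|_{1,d}$ for each $d\in[0,1]$. The case $d=0$ is \eqref{Mest}. For $d>0$, divide $I$ into $\lceil d|I|\rceil$ equal intervals $I_i$. They have length at most $1/d$, and at least $1/(2d)$ if there is more than one. Choose $t_i\in I_i$ minimizing $\|\partial u(t_i)\|_{L^2}$. Then
$$\sum_i\|\partial u(t_i)\|_{L^2}^2\le\|\partial u\|_{\infty,2}^2+2d\|\partial u\|_{2,2}^2 .$$
Since $d|I_i|\le1$, we also have $\|\sum_i\mathbf 1_{I_i}w_i\|_{W^d_1(I)}^2\lesssim\sum_i\|w_i\|_{W^0_1(I_i)}^2$ for all $w_i$. By duality,
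$$\sum_i\|\Box u\|_{N^0_1(I_i)}^2\lesssim\|\Box u\|_{N^d_1(I)}^2 .$$
The squares of the left sides of \eqref{Sflux} and \eqref{SJ} are additive in the time interval. We conclude by applying \eqref{Mest} on each $I_i$ and summing the squares.
\end{proof}

In particular, \eqref{triv} and \eqref{Sflux} imply
\begin{equation}\label{SW}
\|v\|_{W^0_\lambda}\lesssim\lambda^{-1}\|v\|_{S_\lambda}.
\end{equation}

\subsection{Null form estimates}
The single bound \eqref{SJ} handles all three types of frequency interaction.

\begin{proposition}\label{null}
Let $u\in S_{\lambda_1}$ and $v\in S_{\lambda_2}$, and let $w$ have frequency $\lambda_2$. If $z$ is $\lambda_1u$ or a component of $\partial u$, then
\begin{align}
\|P_{\lambda_0}Q_{jk}(z,w)\|_{2,2}&\lesssim\mu^{\frac{n-1}2}\lambda_1\lambda_2\|u\|_{S_{\lambda_1}}\|w\|_{W^0_{\lambda_2}},\label{Qjk}\\
\|P_{\lambda_0}Q_0(\partial_ju,v)\|_{2,2}&\lesssim\mu^{\frac{n-1}2}\lambda_1\|u\|_{S_{\lambda_1}}\|v\|_{S_{\lambda_2}}.\label{Q0}
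\end{align}
\end{proposition}

\begin{proof}
Let $A$ be a matrix field of frequency $\lambda_2$. Fix $t$ and put $\mathcal K(x,y)=A(t,y)\cdot\nabla\partial u(t,x)$. We claim that
\begin{equation}\label{diag}
\|P_{\lambda_0}(A\cdot\nabla\partial u)(t)\|_{L^2}^2\lesssim\mu^n\iint\langle\mu(x-y)\rangle^{-2}|\mathcal K(x,y)|^2\dd x\dd y .
\end{equation}
If $\mu=\lambda_1$, then $\mathcal K(y,y)=\int\psi(y-x)\mathcal K(x,y)\dd x$, where $\psi$ is the kernel of $\tilde P_\mu$, and \eqref{diag} follows from Cauchy-Schwarz. The case $\mu=\lambda_2$ is symmetric.

If $\mu=\lambda_0$, let $\psi$ be the kernel of $P_\mu$. For each $x_0$, the number $\int\psi(x_0-x)\mathcal K(x,x)\dd x$ is the trace of the integral operator with kernel
$$\operatorname{sgn}\psi(x_0-x)\,|\psi(x_0-x)\psi(x_0-y)|^{\frac12}\,\mathcal K(x,y).$$
This operator has rank at most $n(n+1)$, so its trace is bounded by a constant times its Hilbert-Schmidt norm. Squaring and integrating in $x_0$ gives \eqref{diag}, because $\int|\psi(x_0-x)\psi(x_0-y)|\dd x_0\lesssim\mu^n\langle\mu(x-y)\rangle^{-2}$.

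Now integrate \eqref{diag} in time and apply \eqref{SJ} with $r=2^i/\mu$, $i\ge0$:
\begin{align*}
\|P_{\lambda_0}(A\cdot\nabla\partial u)\|_{2,2}^2&\lesssim\mu^n\sum_{i\ge0}4^{-i}J_{2^i/\mu}(A,\nabla\partial u)^2\\
&\lesssim\mu^{n-1}\lambda_1^2\,[A]_{1/\lambda_2}^2\|u\|_{S_{\lambda_1}}^2 .
\end{align*}
Both null forms have the form $A\cdot\nabla\partial u$. For $Q_{jk}(\partial_\alpha u,w)$ we have $|A\cdot\nu_\omega|\lesssim|\omega\wedge\nabla w|$, so that $[A]_{1/\lambda_2}\lesssim\lambda_2\|w\|_{W^0_{\lambda_2}}$. For $Q_0(\partial_ju,v)$ we have $A\cdot\nu_\omega=\omega_j\,\omega\cdot D_\omega v$, so that $[A]_{1/\lambda_2}\lesssim\|v\|_{S_{\lambda_2}}$ by \eqref{Sflux}. The case $z=\lambda_1u$ follows from $u=\partial_l(\Delta^{-1}\partial_lu)$.
\end{proof}

\subsection{Proof of the product and division estimates}
Assume $\|u\|_{S_{\lambda_1}}\le1$ and $\|v\|_{S_{\lambda_2}}\le1$. Write $P=P_{\lambda_0}$ and $q=P\Gamma(u,v)$. Then $\Box q=F+F'+H$, where
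$$F=P\Gamma(u,\Box v),\qquad F'=P\Gamma(\Box u,v),\qquad H=2P\Gamma(\partial^\alpha u,\partial_\alpha v).$$

\emph{Bounds valid for all frequencies.} From \eqref{bern}, \eqref{dgamma} and \eqref{triv},
\begin{gather}
\|\partial q(t)\|_{L^2}\lesssim\mu^{\frac n2}\|\partial v(t)\|_{L^2},\label{b1}\\
\lambda_0^{-\frac12}\big(\|F\|_{2,2}+\|F'\|_{2,2}\big)\lesssim\theta^{\frac12}\mu^{\frac n2}.\label{b2}
\end{gather}
Next,
\begin{equation}\label{b3}
\|\partial q\|_{2,2}\lesssim\theta\mu^{\frac{n-1}2},\qquad\|H\|_{2,2}\lesssim\theta\mu^{\frac{n+1}2}.
\end{equation}
For the first bound, apply \eqref{Qjk} and \eqref{SW} to $\partial q=P\Gamma(\partial u,v)-P\Gamma(\partial v,u)$. For the second, note that $H=2P\PP Q_0(u,\nabla v)=-2P\PP Q_0(\nabla u,v)$. Choose the expression in which $\nabla$ falls on the lower frequency, and use \eqref{Q0} and \eqref{freq}.

Given a test function $w$, let $w_j=\Delta^{-1}\partial_jPw$. Integrating by parts in \eqref{gamma} moves the null form onto $w_j$:
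\begin{equation}\label{dual}
\iint P\Gamma_k(a,b)\,w=\iint b\,Q_{jk}(a,w_j).
\end{equation}
Each norm of $w_j$ is $\lesssim\lambda_0^{-1}$ times the same norm of $w$. Take $(a,b)=(u,\Box v)$, insert $\tilde P_{\lambda_2}$ in front of $Q_{jk}$, and use \eqref{triv} and \eqref{Qjk}. This and the symmetric argument give
\begin{equation}\label{b4}
\|F\|_{N^0_{\lambda_0}}\lesssim\lambda_2^{\frac12}\mu^{\frac{n-1}2},\qquad\|F'\|_{N^0_{\lambda_0}}\lesssim\lambda_1^{\frac12}\mu^{\frac{n-1}2}.
\end{equation}

\emph{The case $\lambda_1>\lambda_2/16$.} Here $\lambda_2\sim\theta\mu$, so \eqref{b2} and \eqref{b4} give
\begin{equation}\label{hhF}
\|F\|_{N^0_{\lambda_0}}+\lambda_0^{-\frac12}\|F\|_{2,2}\lesssim\theta^{\frac12}\mu^{\frac n2}.
\end{equation}
By part (1), this proves (3). If also $\lambda_2>\lambda_1/16$, then $\mu\sim\lambda_0$, and \eqref{b1}--\eqref{b3} give
\begin{equation}\label{hhq}
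\|\partial q\|_{\infty,2}+\lambda_0^{\frac12}\|\partial q\|_{2,2}+\lambda_0^{-\frac12}\|\Box q\|_{2,2}\lesssim\theta\mu^{\frac n2}.
\end{equation}
The left side controls $\|q\|_{\lambda_0,\lambda_0}$, which proves (2). As (2) is symmetric in $u$ and $v$, only the following case remains.

\smallskip
\emph{The case $\lambda_1\le\lambda_2/16$.} Now $\mu=\lambda_1$, $\lambda_0\sim\lambda_2$ and $\theta\sim1$. By the definition of $S_{\lambda_2}$, we may assume $\|v\|_{\lambda_2,d}\le1$ for a single $d\in[0,\lambda_2]$. We claim that for every $d'\ge0$,
\begin{equation}\label{mult}
\|Q_{jk}(u,w_j)\|_{W^{d'+\mu}_{\lambda_2}}\lesssim\mu^{\frac n2}\|w\|_{W^{d'}_{\lambda_0}}.
\end{equation}
The $L^\infty L^2$ norm, and the $L^2L^2$ norm with weight $(d')^{1/2}$, are bounded using $\|\nabla u\|_{L^\infty}\lesssim\mu^{n/2}$. The $L^2L^2$ norm with weight $\mu^{1/2}$ is bounded by \eqref{Qjk}. For the slab term, write
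$$\omega\wedge\nabla Q_{jk}(u,w_j)=Q_{jk}(u,\omega\wedge\nabla w_j)+Q_{jk}(\omega\wedge\nabla u,w_j).$$
In the first term use $\|\nabla u\|_{L^\infty}\lesssim\mu^{n/2}$ again. By \eqref{Qjk}, the second has norm $\lesssim\mu^{(n+1)/2}\|w\|_{W^0_{\lambda_0}}$ in $L^2(I\times\R^n)$, which suffices because $\mu\le\lambda_2$. This proves \eqref{mult}. Together with \eqref{dual}, it gives
\begin{equation}\label{b5}
\|F\|_{N^{d'}_{\lambda_0}}\lesssim\mu^{\frac n2}\qquad\text{whenever }d\le d'+\mu .
\end{equation}

To prove (2), take $d_0=\min(d+\mu,\lambda_0)\sim d+\mu$. By \eqref{b1} and \eqref{b3},
$$\|\partial q\|_{\infty,2}+d_0^{\frac12}\|\partial q\|_{2,2}\lesssim\mu^{\frac n2}.$$
By \eqref{b5}, \eqref{b4} and \eqref{b3},
$$\|\Box q\|_{N^{d_0}_{\lambda_0}}\lesssim\|F\|_{N^d_{\lambda_0}}+\|F'\|_{N^0_{\lambda_0}}+\mu^{-\frac12}\|H\|_{2,2}\lesssim\mu^{\frac n2}.$$
The term $\lambda_0^{-1/2}\|\Box q\|_{2,2}$ is bounded by \eqref{b2} and \eqref{b3}. Hence $\|q\|_{\lambda_0,d_0}\lesssim\mu^{n/2}$.

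Finally we prove (3). If $d\le\mu$, it follows from part (1), \eqref{b2} and \eqref{b5} with $d'=0$. If $d>\mu$, write
$$\Box^{-1}F=\Box^{-1}\Box q-\Box^{-1}(F'+H).$$
The first term is bounded by (2). For the second, by part (1) and \eqref{b2}, \eqref{b3}, \eqref{b4}, we need only estimate $H$ in $N^0_{\lambda_0}$. By \eqref{dual} with $(a,b)=(\partial^\alpha u,\partial_\alpha v)$ and by \eqref{Qjk},
$$\|H\|_{N^0_{\lambda_0}}\lesssim\mu^{\frac{n+1}2}\|\partial v\|_{2,2}\le\mu^{\frac{n+1}2}d^{-\frac12}\le\mu^{\frac n2}.$$
This completes the proof of Theorem \ref{props}.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Existence and continuous dependence}
We first express $\mathcal E$ through $\Gamma$. Let $\mathcal G_1=\{Y_1,\dots,Y_n\}$, and let $\mathcal G_{k+1}$ consist of the functions $\Gamma_j(u,Y_l)$ with $u\in\mathcal G_k$ and $1\le j,l\le n$. Since $\Gamma(u,v)$ and $u\nabla v$ differ by a gradient, the spatial exterior derivative satisfies
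$$\mathrm du\wedge\mathrm dv=\mathrm d\Gamma_j(u,v)\wedge\mathrm dx_j .$$
By induction, $\mathrm dY_{l_1}\wedge\dots\wedge\mathrm dY_{l_k}$ is a linear combination of forms $\mathrm du\wedge\mathrm dx_{j_2}\wedge\dots\wedge\mathrm dx_{j_k}$ with $u\in\mathcal G_k$. So every $k\times k$ minor of $\nabla Y$ is a linear combination of spatial derivatives of elements of $\mathcal G_k$. Consequently
\begin{equation}\label{minors}
\mathcal E(Y)\in\operatorname{span}\{\nabla\Delta^{-1}\partial_ju:\ 1\le j\le n,\ u\in\mathcal G_2\cup\dots\cup\mathcal G_n\},
\end{equation}
with coefficients independent of $Y$.

Take $t_0=0\in I$ and consider the equation
\begin{equation}\label{fix}
Y=V(f,g)+\mathcal N(Y),\qquad\mathcal N(Y)=\Box^{-1}\Gamma(Y_l,\Box Y_l)-\Box^{-1}\Box\mathcal E(Y).
\end{equation}
By Corollary \ref{cor} and \eqref{minors}, $\mathcal N$ is a sum of bounded multilinear maps on $S$, of degrees $2,\dots,n$. Hence there is $\delta_0>0$, independent of $I$, such that
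$$\|\mathcal N(Y)-\mathcal N(Y')\|_S\le\tfrac12\|Y-Y'\|_S\qquad\text{when }\|Y\|_S,\|Y'\|_S\le\delta_0 .$$
If $\varepsilon_0$ is small, \eqref{fix} therefore has exactly one solution in this ball. It satisfies $\|Y\|_S\le2\|V(f,g)\|_S\lesssim\varepsilon$, and for two sets of data,
$$\|Y-Y'\|_S\le2\|V(f-f',g-g')\|_S\lesssim\|(f-f',g-g')\|_{\dot B^{\frac n2+1}\times\dot B^{\frac n2}} .$$
Restriction to a subinterval does not increase the $S$ norm, so the solutions on different intervals agree. They define a global $Y$ with the continuity, the bound \eqref{bound} and the Lipschitz dependence asserted in Theorem \ref{main}.

The function $Y$ has data $(f,g)$ and satisfies $\Box Y=\Gamma(Y_l,\Box Y_l)-\Box\mathcal E(Y)$. Applying $\PP$ gives the first equation of \eqref{sys}. Applying $1-\PP$ shows that the curl-free field $Z=(1-\PP)Y+\mathcal E(Y)$ is a free wave. Since $\operatorname{div}Z=\det(\Id+\nabla Y)-1$, its data vanish by \eqref{comp}. Thus $Z=0$, and $Y$ solves \eqref{sys}.

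\subsection{Uniqueness}
Let $Y$ now be any solution with $\|\partial Y\|_{L^\infty\dot B^{n/2}}\le\delta$, where $\delta$ is small. We shall show that $Y$ satisfies \eqref{fix} and that $\|Y\|_{S(I)}\lesssim\delta$ for every $I$. For small $\varepsilon_0$, this places every solution of the class in Theorem \ref{main} in the ball of radius $\delta_0$, where the fixed point is unique.

\smallskip
\emph{Step 1: regularity in time.} Put $v=\partial_tY$ and $G=\Id+\nabla Y$. Since $\det G=1$, the entries of $G^{-1}$ are polynomials in $\nabla Y$. Differentiating the constraint and using Piola's identity gives $\operatorname{div}(G^{-1}v)=0$. Define
$$L(t)h=\PP\big(G(t)^Th\big)+(1-\PP)\big(G(t)^{-1}h\big).$$
By \eqref{prod}, $L(t)=1+O(\delta)$ both on $\dot B^{n/2}$ and on $\dot B^{n/2-1}$. Since $\partial_tG=\nabla v$, the difference $L(t)-L(s)$ has norm $O(\delta|t-s|)$ from $\dot B^{n/2}$ to $\dot B^{n/2-1}$. Moreover $Lv=\PP(G^Tv)$, so $\|\partial_t(Lv)\|_{L^\infty\dot B^{n/2-1}}\lesssim\delta$ by \eqref{weak}. Thus, for almost all $s,t$,
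$$L(t)\big(v(t)-v(s)\big)=(Lv)(t)-(Lv)(s)-\big(L(t)-L(s)\big)v(s)$$
has norm $O(\delta|t-s|)$ in $\dot B^{n/2-1}$. The Neumann series for $L(t)^{-1}$ converges in both spaces, so $v(t)-v(s)$ obeys the same bound. Hence $\|\partial_tv\|_{L^\infty\dot B^{n/2-1}}\lesssim\delta$.

In particular the Cauchy data of $Y$ are defined at every time, and \eqref{weak} is equivalent to the first equation of \eqref{sys}. So \eqref{fix} holds on every $I$, with $(f,g)$ replaced by the data at $t_0\in I$. Let $U$ be the vector of all elements of $\mathcal G_1,\dots,\mathcal G_n$. By \eqref{dgamma}, \eqref{prod} and induction,
\begin{equation}\label{apriori}
\|\partial U\|_{L^\infty\dot B^{n/2}}+\|\partial^2U\|_{L^\infty\dot B^{n/2-1}}\lesssim\delta .
\end{equation}

\smallskip
\emph{Step 2: induction on the time scale.} For $K\ge1$ define
$$m(K)=\sup_I\sum_{\lambda\le K/|I|}\lambda^{\frac n2}\|U_\lambda\|_{S_\lambda(I)} ,$$
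where the supremum is over all compact intervals. We claim that
\begin{equation}\label{boot}
m(1)\lesssim\delta,\qquad m(2K)\lesssim m(K),\qquad m(K)\lesssim\delta+m(K)^2 .
\end{equation}
Granting this, let $C_1$ be large and then $\delta$ small. If $m(K)\le C_1\delta$, the second bound gives $m(2K)\lesssim C_1\delta$, and the third improves this to $m(2K)\le C_1\delta$. So $m(2^i)\le C_1\delta$ for all $i$. Letting $i\to\infty$ gives $\|Y\|_{S(I)}\le C_1\delta$, as required.

For the first bound in \eqref{boot}, Theorem \ref{props}(1) and \eqref{apriori} give
$$\lambda^{\frac n2}\|U_\lambda\|_{S_\lambda(I)}\lesssim\lambda^{\frac n2}\|\partial U_\lambda(t_0)\|_{L^2}+\delta\big(\lambda|I|+(\lambda|I|)^{\frac12}\big),$$
and we sum over $\lambda\le1/|I|$.

For the second bound, only the frequency $\lambda\in(K/|I|,2K/|I|]$ is new. Cover $I$ by three subintervals $I_i$ of length $|I|/2$, with a subordinate partition of unity $\eta_i(t)$ on $I$ satisfying $|\eta_i'|\lesssim|I|^{-1}$ and $|\eta_i''|\lesssim|I|^{-2}$. For $u\in S_\lambda(I_i)$, since $\lambda|I|\ge1$,
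$$\|\Box(\eta_iu)-\eta_i\Box u\|_{\infty,2}\lesssim|I|^{-1}\|\partial u\|_{\infty,2}.$$
Estimating this commutator in $L^1L^2$ and in $L^2L^2$, we see that multiplication by $\eta_i$ is bounded from $I_i$ to $I$ in each norm $\|\cdot\|_{\lambda,d}$. Hence $\lambda^{n/2}\|U_\lambda\|_{S_\lambda(I)}\lesssim\sum_i\lambda^{n/2}\|U_\lambda\|_{S_\lambda(I_i)}\lesssim m(K)$.

For the third bound, fix $I$ and let $\kappa=K/|I|$. The free wave in \eqref{fix} contributes $O(\delta)$. By \eqref{minors} and the definition of $\mathcal G_k$, it remains to bound
$$\sum_{\lambda_0\le\kappa}\ \sum_{\lambda_1,\lambda_2}\lambda_0^{\frac n2}\Big(\|P_{\lambda_0}\Gamma(u_{\lambda_1},u'_{\lambda_2})\|_{S_{\lambda_0}}+\|\Box^{-1}P_{\lambda_0}\Gamma(u_{\lambda_1},\Box u'_{\lambda_2})\|_{S_{\lambda_0}}\Big)$$
by a multiple of $m(K)^2$, where $u,u'$ are components of $U$. Put $\Lambda=\max(\lambda_1,\lambda_2)$. By Theorem \ref{props}, the terms with $\Lambda\le16\kappa$ contribute $\lesssim m(16K)^2\lesssim m(K)^2$.

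If $\Lambda>16\kappa$, then $\lambda_1\sim\lambda_2$. Divide $I$ into $\lceil\Lambda/\kappa\rceil$ equal intervals. Each has length at most $K/\Lambda$, so on each of them $u_{\lambda_1}$ and $u'_{\lambda_2}$ have norm $\lesssim\Lambda^{-n/2}m(K)$ in $S_{\lambda_1}$ and $S_{\lambda_2}$ respectively. Apply \eqref{hhq} and \eqref{hhF} on each interval. The left side of \eqref{hhq} involves only $L^\infty_t$ and $L^2_t$ norms, so returning to $I$ costs a factor $(\Lambda/\kappa)^{1/2}$. For \eqref{hhF} the triangle inequality costs a factor $\Lambda/\kappa$. These terms therefore contribute at most a constant times
$$m(K)^2\sum_{\lambda_0\le\kappa<\Lambda}\bigg[\Big(\frac\Lambda\kappa\Big)^{\frac12}\Big(\frac{\lambda_0}\Lambda\Big)^{n-1}+\frac\Lambda\kappa\Big(\frac{\lambda_0}\Lambda\Big)^{n-\frac12}\bigg]\lesssim m(K)^2\sum_{\Lambda>\kappa}\Big(\frac\kappa\Lambda\Big)^{n-\frac32}.$$
The last sum is $O(1)$ because $n\ge2$. This proves \eqref{boot}, and with it Theorem \ref{main}.\qed

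\end{document}
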